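\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}
\allowdisplaybreaks

\let\pa\partial
\newcommand{\R}{{\mathbb R}}
\newcommand{\dom}{{\mathcal D}}
\newcommand{\artanh}{\operatorname{artanh}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A time-discrete spin energy-transport model]{A short existence proof for
a time-discrete spin energy-transport model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given for the theorem of J\"ungel, Shpartko, and Zamponi
on the existence of weak solutions to a time-discrete energy-transport model for
ferromagnetic semiconductors. In suitable variables, the required bounds on
the temperature and the spin polarization define a convex cone. This cone is
preserved by a linear iteration with constant coefficients, and
Schauder's theorem yields a solution. Truncations, nonlinear test functions,
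and $H^2$ regularity are not needed. As a by-product, the result
extends to all space dimensions and to the largest possible class of boundary data.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}

Spintronic devices carry information in the spin of the electrons as well as in
their charge. On the macroscopic level, they are described by moments of a
matrix-valued Boltzmann equation. Keeping only the densities leads to spin
drift-diffusion systems \cite{ElH14,PoNe11}, whose existence theory is
treated, e.g., in \cite{JNS15}. Hot electrons call for an additional energy balance.
A general system of this type is due to Ben Abdallah and El Hajj \cite{BeEl09},
and J\"ungel, Shpartko, and Zamponi \cite{JSZ16} extracted three explicit
models from it. Their existence theorem \cite[Theorem 14]{JSZ16} concerns an implicit
Euler step for the second of these models. Our purpose is to give a simpler
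proof of that theorem.

The unknowns are the charge density $n_0$, the energy density $W_0$, and the
spin part $\vec W\in\R^3$ of the energy. Given their values
$(n_0^0,W_0^0,\vec W^0)$ one time step earlier, they solve
\begin{align}
  \frac1h(n_0-n_0^0) - \frac23\Delta W_0 &= 0, \label{1.n0} \\
  \frac1h(W_0-W_0^0) - \Delta Z_0 &= 0, \label{1.w0} \\
  \frac1h(\vec W-\vec W^0) - \Delta\vec Z &= -\frac{\vec W}{\tau_{\rm sf}}
  \quad\mbox{in }\dom, \label{1.vecw} \\
  (n_0,W_0,\vec W) &= (n_0^D,W_0^D,\vec W^D)\quad\mbox{on }\pa\dom. \label{1.bc}
\end{align}
Here, $\dom\subset\R^d$ is a bounded domain, $h>0$ the time step,
$\tau_{\rm sf}>0$ the spin-flip relaxation time, and, with
$W_\pm=W_0\pm|\vec W|$,\footnote{In \cite[Section 2.3]{JSZ16}, the factor $5/18$ in
$Z_0$ is misprinted as $8/15$. The derivation and the proof in that paper use $5/18$;
see Remark \ref{rem.coeff}.}
\begin{equation}\label{1.Z}
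\begin{aligned}
  Z_0 &= \frac{5}{18n_0}\big(W_+^{3/5}+W_-^{3/5}\big)\big(W_+^{7/5}+W_-^{7/5}\big), \\
  \vec Z &= \frac{5}{18n_0}\big(W_+^{3/5}+W_-^{3/5}\big)\big(W_+^{7/5}-W_-^{7/5}\big)
  \frac{\vec W}{|\vec W|},
\end{aligned}
\end{equation}
where $\vec Z=0$ if $\vec W=0$. A solution should keep the temperature
$2W_0/(3n_0)$ away from zero and the polarization $|\vec W|/W_0$ away from one.
Our strategy is to build these two constraints into the domain of the fixed-point map.
This has the following consequences:

\begin{itemize}
\item The proof reduces to one pointwise inclusion in $\R^5$, the maximum principle for
a scalar operator with constant coefficients, and Schauder's theorem.
\item The restriction $d\le3$ of \cite{JSZ16} disappears, and $\pa\dom$ may be arbitrary.
\item The condition on the boundary values is necessary as well as sufficient.
\end{itemize}

Section \ref{sec.main} describes the result, the idea, and the related work.
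The pointwise computations are carried out in Section \ref{sec.var}, and
Section \ref{sec.ex} contains the theorem and its proof.


\section{Main results}\label{sec.main}

\subsection{Existence of admissible solutions}

We write $w=(n_0,W_0,\vec W)$, and likewise $w^0$ and $w^D$ for the data. Set
$$
  S = \big\{w\in\R^5: n_0>0,\ |\vec W|<W_0\big\}, \quad
  F(w) = (W_0,Z_0,\vec Z)\quad\mbox{for }w\in S.
$$
A measurable function $w:\dom\to\R^5$ is called {\em admissible} if
$$
  n_0>0,\ W_0>0\quad\mbox{in }\dom, \quad \inf_\dom\frac{W_0}{n_0}>0, \quad
  \sup_\dom\frac{|\vec W|}{W_0}<1.
$$
Inequalities between functions hold almost everywhere, and infima and suprema are
essential ones. A {\em weak solution} is a function $w:\dom\to S$ such that
$w$, $F(w)\in H^1(\dom;\R^5)$, equations \eqref{1.n0}-\eqref{1.vecw} hold in
$H^{-1}(\dom)$, and $w-w^D\in H_0^1(\dom;\R^5)$.

We prove in Theorem \ref{thm.ex} that every admissible $w^0\in L^2(\dom;\R^5)$
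gives rise to an admissible weak solution, provided that the boundary
values are those of an admissible function $w^D$ with $w^D$, $F(w^D)\in H^1(\dom;\R^5)$.
This contains \cite[Theorem 14]{JSZ16}; see Remark \ref{rem.bc}.

\subsection{Idea of the proof}

In the variable $U=F(w)$, the system takes the semilinear form
$G(U)-h\Delta U=f$. The constraints are expressed by $U\in K$ for a closed convex cone
$K\subset\R^5$, which can be chosen to contain the data. The main observation is that
$$
  cU-G(U)\in K\quad\mbox{for all }U\in K
$$
if $c>0$ is large. The operator $c-h\Delta$ acts in the same way on all components,
so its inverse respects every linear inequality defining $K$. Therefore, the map
$$
  U\mapsto(c-h\Delta)^{-1}\big(cU-G(U)+f\big)
$$
preserves the constraints, and a single scalar barrier confines it to a bounded set.

The only earlier proof that we know is the one in \cite{JSZ16}, which
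builds on the work of Zamponi and J\"ungel \cite{ZaJu15} for a model without spin.
There, a quotient of two unknowns is truncated, and the truncated problem is solved by
the Leray-Schauder theorem. Since the fixed-point map returns this quotient,
$H^2$ regularity and positive lower bounds are used to define it. Two further arguments
with nonlinear test functions then remove the truncation and bound the polarization.
We keep the change of variables of \cite{JSZ16,ZaJu15}, and the inequalities that
define $K$ are those obtained a posteriori in \cite{JSZ16}.
The remaining steps are replaced by the argument above.

The general technique is classical. Invariant convex sets for elliptic systems go back to
Weinberger \cite{Wei75} and Amann \cite{Ama78}; see \cite{KrSi16} for a formulation
in terms of resolvents. The shift by $cU$ is familiar from monotone iteration
\cite{Sat72}, and shifted resolvents were applied to time-discrete cross-diffusion
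systems in \cite{DLMT15}. Our contribution is the observation that
\eqref{1.n0}-\eqref{1.vecw} has this structure (Lemma \ref{lem.cone}).
None of the results of these papers is used below.


\section{Formulation in the new variables}\label{sec.var}

For $-1<z,r<1$, we define
\begin{align*}
  g(z) &= \tanh\Big(\frac57\artanh z\Big), \quad a(z)=p(g(z)), \\
  p(r) &= \frac{5}{12}\big((1+r)^{3/5}+(1-r)^{3/5}\big)\big((1+r)^{7/5}+(1-r)^{7/5}\big).
\end{align*}
The function $g$ is an increasing bijection of $[0,1)$ onto itself with $g(z)\le z$
there. By the Cauchy-Schwarz inequality,
\begin{equation}\label{3.a}
  a(z)\ge\frac{5}{12}\big((1+r)+(1-r)\big)^2=\frac53>1, \quad\mbox{where }r=g(z).
\end{equation}
The functions $a(z)$, $g(z)/z$, $p(r)$, and $g^{-1}(r)/r$ are even and analytic on $(-1,1)$.
Hence, they depend smoothly on the square of their argument.

\begin{lemma}[Change of variables]\label{lem.F}
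The map $F:S\to S$ is a smooth bijection. If $F(w)=U=(u,v_0,\vec v)$ and
$z=|\vec v|/v_0$, then
\begin{equation}\label{3.inv}
  \frac32n_0=a(z)\frac{u^2}{v_0}, \quad W_0=u, \quad
  \vec W=\frac{g(z)}{z}\,\frac{u}{v_0}\,\vec v.
\end{equation}
\end{lemma}

\begin{proof}
Let $r=|\vec W|/W_0$, so that $W_\pm=(1\pm r)W_0$. By \eqref{1.Z},
$(1+z)/(1-z)=((1+r)/(1-r))^{7/5}$, which means that $r=g(z)$. Thus, $F$ is given by
$$
  u=W_0, \quad v_0=\frac23p(r)\frac{W_0^2}{n_0}, \quad
  \vec v=\frac{g^{-1}(r)}{r}\,\frac{v_0}{W_0}\,\vec W.
$$
These formulas define a smooth map from $S$ to $S$, and \eqref{3.inv} is its inverse.
\end{proof}

Let $\kappa=1+h/\tau_{\rm sf}>1$. By Lemma \ref{lem.F}, system
\eqref{1.n0}-\eqref{1.vecw} is equivalent to
\begin{equation}\label{3.sys}
  G(U)-h\Delta U=f:=\Big(\frac32n_0^0,\,W_0^0,\,\vec W^0\Big),
\end{equation}
where
\begin{equation}\label{3.G}
  G(U)=\Big(\frac32n_0,\,W_0,\,\kappa\vec W\Big)
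  =\frac{u}{v_0}\Big(a(z)u,\ v_0,\ \kappa\frac{g(z)}{z}\vec v\Big).
\end{equation}
The last expression is smooth on $\{U\in\R^5:|\vec v|<v_0\}$. We also set $G(0)=0$.

\begin{lemma}[Invariant cone]\label{lem.cone}
Let $M>0$, let $\theta\in(0,1)$ satisfy $\kappa g(\theta)\ge\theta$, and define
$$
  K=\big\{U\in\R^5: 0\le u\le Mv_0,\ |\vec v|\le\theta v_0\big\}, \quad
  c=M\max_{[0,\theta]}\max\{a,\kappa g'\}.
$$
Then $G$ is Lipschitz continuous on $K$, and $cU-G(U)\in K$ for all $U\in K$.
\end{lemma}

\begin{proof}
Since $G$ is homogeneous of degree one, its derivative is constant along rays.
It is bounded on the compact set $K\cap\{v_0=1\}$ and hence on the convex set
$K\setminus\{0\}$. As $G(U)\to0$ for $U\to0$ in $K$, the first claim follows.

Let $U\in K\setminus\{0\}$ and $t=u/(cv_0)\in[0,M/c]$. Then $ta\le1$ and
$t\kappa g'\le1$ on $[0,\theta]$, and
$$
  U-\frac1cG(U)=\Big(\big(1-ta(z)\big)u,\ (1-t)v_0,\
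  \Big(1-t\kappa\frac{g(z)}{z}\Big)\vec v\Big).
$$
By \eqref{3.a}, we have $t\le ta(z)\le1$ and therefore
$$
  0\le\big(1-ta(z)\big)u\le M(1-t)v_0.
$$
The function $s\mapsto s-t\kappa g(s)$ vanishes at zero and is nondecreasing on
$[0,\theta]$, so
$$
  0\le z-t\kappa g(z)\le\theta-t\kappa g(\theta)\le\theta(1-t).
$$
Multiplied by $v_0$, this bounds the length of the vector component by
$\theta(1-t)v_0$. Thus, $U-G(U)/c\in K$.
\end{proof}


\section{Existence analysis}\label{sec.ex}

For $y\in H^1(\dom)$, the inequality $y\ge0$ on $\pa\dom$ means, as usual, that
$\min\{y,0\}\in H_0^1(\dom)$. We use three standard facts, which hold in every
bounded domain.

\begin{itemize}
\item {\em Maximum principle} \cite[Theorems 8.1 and 8.19]{GiTr01}. Let $c\ge0$ and let
$y\in H^1(\dom)$ satisfy $(c-h\Delta)y\ge0$ weakly in $\dom$ and $y\ge0$ on $\pa\dom$.
Then $y\ge0$ in $\dom$. Unless $y=0$, it has a positive lower bound on every
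ball $B\Subset\dom$.
\item {\em Schauder's theorem} \cite[Corollary 11.2]{GiTr01}. A continuous map of a nonempty
closed convex subset of a Banach space into itself has a fixed point if its image
is relatively compact.
\item {\em Composition rule.} Let $\Phi$ be Lipschitz continuous on a closed convex set
in which the $H^1$ functions $U$, $V$ take their values. Then $\Phi(U)\in H^1$,
and $U-V\in H_0^1$ implies that $\Phi(U)-\Phi(V)\in H_0^1$.\footnote{Extend $\Phi$
by composing it with the projection onto the convex set. Difference quotients
give the first claim. If $\varphi_j\in C_0^\infty$ and $\varphi_j\to U-V$ in $H^1$,
then $\Phi(V+\varphi_j)-\Phi(V)$ is bounded in $H_0^1$ and converges in $L^2$ to
$\Phi(U)-\Phi(V)$, which gives the second one.}
\end{itemize}

\begin{theorem}[Existence of admissible solutions]\label{thm.ex}
Let $\dom\subset\R^d$ $(d\ge1)$ be a bounded domain, let $h$, $\tau_{\rm sf}>0$, and let
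$w^0\in L^2(\dom;\R^5)$ be admissible. Suppose that $w^D\in H^1(\dom;\R^5)$
satisfies one of the following conditions:
\begin{itemize}
\item[(A)] $w^D$ is admissible and $F(w^D)\in H^1(\dom;\R^5)$;
\item[(B)] $w^D$ is bounded, $\inf_{\pa\dom}n_0^D>0$, $\inf_{\pa\dom}W_0^D>0$, and
$\sup_{\pa\dom}|\vec W^D|/W_0^D<1$.
\end{itemize}
Then \eqref{1.n0}-\eqref{1.bc} has a weak solution
$(n_0,W_0,\vec W)\in H^1(\dom;\R^5)$, which satisfies
$$
  n_0>0,\ W_0>0\quad\mbox{in }\dom, \quad \inf_\dom\frac{W_0}{n_0}>0, \quad
  \sup_\dom\frac{|\vec W|}{W_0}<1.
$$
\end{theorem}

\begin{proof}
We assume (A) in Steps 1--3 and reduce (B) to (A) in Step 4.

{\em Step 1: choice of the cone.}
Since $w^0$ and $w^D$ are admissible and $\kappa>1$, we can define $M>0$ and
$\theta\in(0,1)$ by
\begin{equation}\label{4.const}
  M=\frac32\max\bigg\{\sup_\dom\frac{n_0^0}{W_0^0},\ \sup_\dom\frac{n_0^D}{W_0^D}\bigg\},
  \quad
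  g(\theta)=\max\bigg\{\frac1\kappa,\ \sup_\dom\frac{|\vec W^0|}{W_0^0},\
  \sup_\dom\frac{|\vec W^D|}{W_0^D}\bigg\}.
\end{equation}
Then $\kappa g(\theta)\ge1>\theta$, and we take $K$ and $c$ from Lemma \ref{lem.cone}.
The function $f$ has values in $K$ because $g(\theta)\le\theta$. So does
$U^D=(u^D,v_0^D,\vec v^D):=F(w^D)$, since \eqref{3.a} and \eqref{3.inv} give
$$
  0<\frac{u^D}{v_0^D}\le\frac{3n_0^D}{2W_0^D}\le M, \quad
  g\bigg(\frac{|\vec v^D|}{v_0^D}\bigg)=\frac{|\vec W^D|}{W_0^D}\le g(\theta).
$$

{\em Step 2: fixed point.}
Let $\bar v\in v_0^D+H_0^1(\dom)$ solve $-h\Delta\bar v=W_0^0$. By the maximum
principle, $\bar v\ge0$. The set
$$
  X=\big\{U\in L^2(\dom;\R^5): U\in K,\ v_0\le\bar v\ \mbox{ a.e.\ in }\dom\big\}
$$
is closed and convex and contains zero. It is bounded, as $|U|\le(M+2)\bar v$ for $U\in X$.
Given $U\in X$, let $\Lambda(U)=\widetilde U\in U^D+H_0^1(\dom;\R^5)$ be the unique solution to
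\begin{equation}\label{4.lin}
  (c-h\Delta)\widetilde U=\big(cU-G(U)\big)+f.
\end{equation}

We claim that $\widetilde U\in X$. By Lemma \ref{lem.cone}, the right-hand side of
\eqref{4.lin} is a sum of two elements of the convex cone $K$, so it lies in $K$.
This cone is the set where the linear forms
$$
  u, \quad Mv_0-u, \quad \theta v_0-\vec e\cdot\vec v
$$
are nonnegative, with $\vec e$ running through a countable dense set of unit vectors.
Each such form $\ell$ satisfies $(c-h\Delta)\ell(\widetilde U)\ge0$ in $\dom$ and
$\ell(\widetilde U)=\ell(U^D)\ge0$ on $\pa\dom$. The maximum principle shows that
$\widetilde U\in K$ a.e. It also shows that $\widetilde v_0\le\bar v$, since
$\bar v-\widetilde v_0\in H_0^1(\dom)$ and
$$
  (c-h\Delta)(\bar v-\widetilde v_0)=c(\bar v-v_0)+u\ge0.
$$
This proves the claim.

As $G$ is Lipschitz continuous on $K$, the Lax-Milgram estimate shows that
$\Lambda-U^D$ is Lipschitz continuous from $X$ to $H_0^1(\dom;\R^5)$.
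The embedding $H_0^1(\dom)\hookrightarrow L^2(\dom)$ is compact,
so Schauder's theorem provides a fixed point $U\in X$. It solves \eqref{3.sys}, and
$U-U^D\in H_0^1(\dom;\R^5)$.

{\em Step 3: back to the physical variables.}
The first component of \eqref{4.lin} and Lemma \ref{lem.cone} give
$(c-h\Delta)u\ge\frac32n_0^0>0$. Hence, $u>0$ in $\dom$ by the maximum principle, and
$U$ has values in $S$. The function $w=F^{-1}(U)$ solves \eqref{1.n0}-\eqref{1.vecw}, and
by \eqref{3.inv},
\begin{equation}\label{4.bounds}
  n_0>0, \quad W_0>0, \quad \frac{W_0}{n_0}=\frac{3v_0}{2a(z)u}\ge\frac{3}{2c}, \quad
  \frac{|\vec W|}{W_0}=g(z)\le g(\theta)<1.
\end{equation}
Up to constant factors, the components of $w$ and $w^D$ are those of $G(U)$ and
$G(U^D)$; see \eqref{3.G}. The composition rule yields $w\in H^1(\dom;\R^5)$ and
$w-w^D\in H_0^1(\dom;\R^5)$.

{\em Step 4: condition {\rm (B)}.}
There are constants $0<m<R$ and $0<r<1$ such that the inequalities
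$$
  m\le n_0^D\le R, \quad m\le W_0^D\le R, \quad
  \vec e\cdot\vec W^D\le rW_0^D\quad\mbox{for }|\vec e|=1
$$
hold on $\pa\dom$. We replace $w^D$ by the harmonic function with the same boundary
values, which leaves the problem unchanged. By the maximum principle, these affine
inequalities then hold in $\dom$. They describe a compact convex subset of $S$, on which
the smooth map $F$ is Lipschitz continuous. Thus, (A) holds by the composition rule.
\end{proof}

\begin{remark}\label{rem.bc}\rm
For $d\le3$, case (B) is \cite[Theorem 14]{JSZ16}, with the positivity of
$n_0^D$ and $W_0^D$ written out. Positivity is not listed in that statement, but it is
used in its proof, and some such condition is unavoidable (take $n_0^D=-1$).
Case (A) covers every way of making it precise. Indeed, if an admissible weak solution $w$
exists at all, then $w$ itself is an extension of the boundary values that satisfies (A).
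\qed
\end{remark}

\begin{remark}\rm
As in \cite{JSZ16}, the time step is fixed, and we make no claim about the limit $h\to0$.
The bound $g(\theta)$ in \eqref{4.bounds} depends on $h/\tau_{\rm sf}$ through $1/\kappa$.
The corresponding threshold $1-\delta$ in Step 5 of the proof in \cite{JSZ16} is chosen
independently of this ratio, but a factor $3/2$ in front of $1-\delta$ is dropped there
when two equations are subtracted. With this factor restored, that argument needs
$\kappa g(1-\delta)>1-\delta$, which is the strict form of the condition
in Lemma \ref{lem.cone}.
\qed
\end{remark}

\begin{remark}\label{rem.coeff}\rm
The factor $5/18$ in $Z_0$ is the one derived in \cite[Theorem 6]{JSZ16}. With the
misprinted value $8/15=\frac{48}{25}\cdot\frac{5}{18}$, that is, with
$\frac{48}{25}\Delta Z_0$ in \eqref{1.w0}, the theorem would be false.
Take $\dom=(-\frac15,\frac15)$, $h=\tau_{\rm sf}=1$, $w^0=(1,1,\frac34\vec e)$ with
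$|\vec e|=1$, and $w^D=(10^{-3},10^{-3},0)$. An admissible weak solution would satisfy
$-W_0''\le\frac32$ and hence $W_0\le0.031$. The nonnegative function
$y=Z_0-\vec e\cdot\vec Z$ would then obey
$$
  -y''=\frac{25}{48}(1-W_0)-\frac34+2\vec e\cdot\vec W\le-\frac18, \quad
  y\Big(\pm\frac15\Big)=\frac{1}{900},
$$
leading to the contradiction $y(0)\le\frac{1}{900}-\frac{1}{400}<0$.
\qed
\end{remark}


\end{document}
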